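# Sampling spike-and-slab and non-local posteriors from k log² p observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Bayesian linear regression with $p$ predictors and any product prior that selects about $k$ of them. We prove that an annealed Gibbs sampler draws from the posterior in polynomial time once there are $n\gtrsim k\log^2p+\log^3p$ Gaussian observations. No lower bound on the signal strength is needed, and the posterior need not concentrate on one model. The best previous bound was $n\gtrsim k^{3/2}\log^2p+k\log^3p$, for Gaussian slabs only. The proof rests on a dimension-free weak Poincaré inequality, for which we show that $k\log^2p$ is the sharp sample size. We also treat deterministic designs, correlated designs, fixed true coefficients, and the hierarchical non-local prior of Cao, Khare and Ghosh.

## 1. Introduction

Let $y=X\theta+\sigma\xi$, where $X\in\mathbb R^{n\times p}$, $p\ge3$ and $\xi\sim N(0,I_n)$. For a product prior $\Pi=\bigotimes_i\pi_i$, the posterior is
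$$\nu(d\theta)\propto e^{-\|y-X\theta\|^2/2\sigma^2}\,\Pi(d\theta).$$
The main example is $\pi_i=(1-q_i)\delta_0+q_i\mu$ with $\sum_i q_i=k$. The slab $\mu$ may be Gaussian, Laplace, or non-local, such as the pMOM density $\propto t^{2r}e^{-t^2/2\tau\sigma^2}$ of Johnson and Rossell [2].

Cao, Khare and Ghosh [1] study selection consistency for a hierarchical pMOM posterior. They compute with Laplace approximations, whose inconsistency for overfitted models they note, because they regard posterior sampling as often infeasible. We ask when such posteriors can be sampled, especially when the data leave the model uncertain.

### Previous results

Yang, Wainwright and Jordan [3] and Zhou et al. [4] prove rapid mixing under conditions that make the posterior concentrate on one model. What happens otherwise is posed as a question in [3]. Atchadé [5] and Jiang [6] obtain mixing bounds under coherence and initialization conditions. The results that allow weak signals are as follows.

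| Work | Observations | Slab |
|---|---|---|
| Montanari, Wu [7] | $n\gtrsim p$ | fairly general |
| Kumar, Sarkar, Tian, Zhu (2025) [8] | $n\gtrsim k^3\,\mathrm{polylog}\,p$ | Gaussian; Laplace if $\sigma=O(1/k)$ |
| Kumar, Sarkar, Tian, Zhu (2026) [9] | $n\gtrsim k^{3/2}\log^2p+k\log^3p$ | Gaussian |
| This paper | $n\gtrsim k\log^2p+\log^3p$ | arbitrary |

Both [8] and [9] leave open whether a sample size nearly linear in $k$ suffices, and [8] asks which slabs can be handled. We answer both questions. The finer question in [9], whether $n=O(k\log p)$ suffices for Gaussian slabs, remains open.

### New results

Put $G=X^\top X$, $\delta(D)=\|G_{DD}-I\|_{\rm op}$ and $\delta_s=\max_{|D|\le s}\delta(D)$. A *Gibbs update* resamples a uniformly chosen coordinate from its conditional law. It costs $O(n)$ arithmetic operations and one univariate draw. As in [8], a univariate draw has unit cost.

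We say that $\nu$ satisfies $\mathrm{WP}(\beta)$ if, for all bounded $f$,
$$\operatorname{Var}_\nu f\le2\mathcal E(f)+\beta\,(\sup f-\inf f)^2,\qquad \mathcal E(f)=\sum_i\mathbb E_\nu\operatorname{Var}_\nu(f\mid\theta_{-i}).$$

Let $K\ge1$ and $L\ge\log p$. Our sparsity assumption is
$$\Pi(\|\theta\|_0>K)\le e^{-L}.\tag{1}$$
We consider two kinds of design:

- **(a)** $X$ is deterministic and $\delta_{2K}\le1/(192L)$.
- **(b)** $X$ has i.i.d. $N(0,1/n)$ entries and $n\ge C(K+L)L^2$.

Constants $c,C$ are absolute unless stated otherwise. Except in Theorem 5, the data are drawn from the Bayesian model, as in [8, 9]. We write $\hat\nu$ for the law of an algorithm's output given $(X,y)$.

**Theorem 1 (Poincaré inequality).** Let $\Pi$ be any product prior satisfying (1), let $\sigma>0$, and assume (a) or (b). Then $\nu$ satisfies $\mathrm{WP}(\beta)$ for some $\beta=\beta(X,y)$ with $\mathbb E\beta\le Ce^{-L}$.

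**Theorem 2 (sampling).** Assume in addition that, for some $B\ge3$ and $\varepsilon\in(0,1/2)$,
$$\Pi(\|\theta\|>B\sigma)\le e^{-L},\qquad L\ge C\log\frac{np\log B}{\varepsilon}.\tag{2}$$
Then the sampler of Section 4 achieves $\mathbb E\,\mathrm{TV}(\hat\nu,\nu)\le\varepsilon$ with $O\big(p(n+L)L\log(B(n+L))\big)$ Gibbs updates.

The signal-to-noise ratio enters the sample size only through $\log\log B$. In the setting of [9] it does not enter at all.

**Corollary 3.** Let $\pi_i=(1-q_i)\delta_0+q_iN(0,1)$ with $\sum_i q_i=k$, and let $X$ have i.i.d. $N(0,1/n)$ entries. Suppose
$$n\ge C\big(k+\log(p/\varepsilon)\big)\log^2(p/\varepsilon).$$
Then for every $\sigma>0$ a polynomial-time algorithm achieves $\mathbb E\,\mathrm{TV}(\hat\nu,\nu)\le\varepsilon$.

Next consider the hyper-pMOM model of [1], with its default identity scale matrix. Here $\tau\sim\mathrm{IG}(1/2,n/2)$, and $\sigma^2$ has a fixed inverse-gamma prior. The nonzero coefficients $\theta_i/\sqrt n$ are conditionally i.i.d. pMOM of fixed order $r$. The factor $\sqrt n$ reflects our normalization of $X$. The support may have any exchangeable prior on sets of size at most $k$.

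**Theorem 4 (hierarchical non-local priors).** Put $L=C\log(np/\varepsilon)$ and $K=6k+2L$, and assume (a) or (b). The hyper-pMOM posterior of $\theta$, and hence of the model, can be sampled to expected total variation error $\varepsilon$ in time $\mathrm{poly}(n,p,1/\varepsilon)$. Constants depend on $r$ and on the prior for $\sigma^2$.

For Gaussian designs with $p$ polynomial in $n$, this covers every model-size bound $k=O(n^a)$, $a<1$, allowed in [1].

The next result is frequentist and has no beta-min condition.

**Theorem 5 (fixed truth).** Fix $A\ge1$, $r\ge0$ and $\alpha\ge1$, on which constants may depend. Let $\pi_i=(1-q)\delta_0+q\mu$, where $\mu$ has density $\propto|t|^{2r}e^{-|t/\tau|^\alpha}$. Suppose $p\ge C$, $1\le k\le p$ and
$$n\le p^A,\qquad p^{-A}\le q\le p^{-1-1/A},\qquad p^{-A}\le\tau/\sigma\le p^A.$$
Let $X$ have unit columns and $\delta_{Ck}\le c/\log p$. Let $y=X\theta^*+\sigma\xi$, where $\theta^*$ is any $k$-sparse vector with $\sum_i|\theta_i^*/\tau|^\alpha\le Ak\log p$. Then the sampler achieves $\mathbb E\,\mathrm{TV}(\hat\nu,\nu)\le p^{-A}$ with $O(np\log^3p)$ updates.

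Near-orthogonality can also be relaxed. The next theorem includes the autoregressive design $\Sigma_{ij}=2^{-|i-j|}$ used in [1].

**Theorem 6 (correlated designs).** Fix $A\ge1$, on which constants may depend. Let the rows of $X$ be i.i.d. $N(0,\Sigma/n)$, with $\Sigma\succeq I/A$ and $\max_i\sum_j|\Sigma_{ij}|\le A$. Suppose that $\Pi(\theta_i\ne0)\le p^{-1/A}$ for all $i$, that $n,\log B,1/\varepsilon\le p^A$, and that (1) and (2) hold with $L=C_1\log p$. If $p\ge C$ and $n\ge CK\log^3p$, then the conclusion of Theorem 2 holds for a sampler that updates at most $C$ coordinates at a time, with a $\mathrm{polylog}\,p$ factor more updates.

Finally, the sample size in Theorem 1 is sharp.

**Theorem 7 (sharpness).** Let $p\ge C$, $\log p\le k\le p^{1/4}$ and $n\ge k\log p$. Let $X$ have i.i.d. $N(0,1/n)$ entries and let $\sigma=1$. There are a product prior satisfying (1) with $K=7k$, $L=\log p$, and a $\pm1$-valued function $f$ such that
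$$\mathbb E\operatorname{Var}_\nu f\ge\tfrac12e^{ck\log^2p/n}\,\mathbb E\,\mathcal E(f),\qquad \mathbb E\,\mathcal E(f)\ge\tfrac12p^{-1/10}.$$
So if $n=o(k\log^2p)$, the conclusion of Theorem 1 fails, even with any constant in place of the 2 in $\mathrm{WP}$.

### Method and credit

Take two independent posterior samples and reveal the unordered pair of values at each coordinate. The prior and the response then cancel. What remains is a zero-field Ising model on the few coordinates where the samples differ. We transfer its Poincaré inequality directly to the posterior. Only typical pairs matter, which avoids the worst-case conditioning responsible for the $k^{3/2}$ in [9].

Duplicate variables go back to Lebowitz and Percus [10]. Paliy and Sohn [11] use them to bound Ising covariances under a sparse spectral condition, and disagreement sets also appear in [12, 13]. The combination of weak Poincaré inequalities with annealing follows [14].

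### Tools

**(F1)** Let $Q$ be symmetric with $\|Q\|_{\rm op}\le1/8$, and let $h$ be any vector. The law $\propto e^{-s^\top Qs+\langle h,s\rangle}$ on $\{\pm1\}^N$ satisfies
$$\operatorname{Var}g\le2\sum_i\mathbb E\operatorname{Var}(g\mid s_{-i})\quad\text{for all }g.$$
This is Theorem 1 of Eldan, Koehler and Zeitouni [15], with $J=I/4-2Q$. In particular $\operatorname{Var}\langle w,s\rangle\le2\|w\|^2$.

**(F2)** An $a\times b$ standard Gaussian matrix has norm at most $\sqrt a+\sqrt b+t$. If $a\ge b$, its least singular value is at least $\sqrt a-\sqrt b-t$. Each bound fails with probability at most $e^{-t^2/2}$ [16].

**(F3)** A sum of independent $[0,1]$-valued variables with mean at most $x/6$ exceeds $x$ with probability at most $2^{-x}$ (Chernoff).

## 2. The swapping lemma

This section is deterministic. By rescaling, take $\sigma=1$. Fix $\lambda\ge1$ and put $\delta_*=1/(32\lambda^2)$. For a pair $(\theta,\theta')$, write $d=(\theta-\theta')/2$ and $D=\operatorname{supp}d$. Call the pair *good* if
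$$\delta(D)\le\delta_*,\qquad\text{and}\qquad \operatorname{sign}(d_i)(Gd)_i\le\lambda\ \text{ whenever }|d_i|>2\lambda.$$

**Lemma 8.** For every $X$, $y$ and product prior, $\nu$ satisfies $\mathrm{WP}(\beta)$ with $\beta=(\nu\otimes\nu)(\text{the pair is not good})$.

*Proof.* Let $(\theta,\theta')\sim\nu\otimes\nu$ and $\bar\theta=(\theta+\theta')/2$. The variable $\mathcal O=(\bar\theta,(|d_i|)_i)$ records the orbit of the pair under the swaps $\theta_i\leftrightarrow\theta_i'$. These swaps preserve $\Pi\otimes\Pi$. With respect to $\Pi\otimes\Pi$, the pair has density proportional to
$$\exp\big(-\|y-X\bar\theta\|^2-\|Xd\|^2\big).$$
Given $\mathcal O$, the signs $s_i=\operatorname{sign}d_i$, $i\in D$, therefore have law
$$\propto e^{-s^\top Qs},\qquad Q=M(G_{DD}-I)M,\qquad M=\operatorname{diag}(|d_i|)_{i\in D}.$$
Call the orbit *tame* if $\delta(D)\le\delta_*$ and $\|d\|_\infty\le2\lambda$. On a tame orbit, $\|Q\|_{\rm op}\le1/8$.

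*Step 1: the orbit is tame with probability at least $1-2\beta$.* It suffices to show that, on an orbit that is not tame, the pair is good with conditional probability at most $1/2$. This is clear if $\delta(D)>\delta_*$.

Otherwise $D_1=\{i:|d_i|>2\lambda\}$ is nonempty. Put $D_0=D\setminus D_1$ and condition also on $v=d_{D_1}$. The remaining signs $s\in\{\pm1\}^{D_0}$ have law
$$\propto\exp\big(-s^\top Q_{D_0D_0}s-2\langle w,s\rangle\big),\qquad w=M_{D_0D_0}G_{D_0D_1}v.$$
Here $\|Q_{D_0D_0}\|_{\rm op}\le1/8$ and $\|w\|\le2\lambda\delta_*\|v\|\le\|v\|/16$.

Replace the field $-2w$ by $-tw$ for $t\in[0,2]$. At $t=0$, the mean of $\langle w,s\rangle$ is zero by symmetry. Its derivative in $t$ is $-\operatorname{Var}\langle w,s\rangle$, which is at least $-2\|w\|^2$ by (F1). So at $t=2$,
$$\mathbb E\langle w,s\rangle\ge-4\|w\|^2\ge-\|v\|^2/64.$$

If the pair is good, then
$$\tfrac{31}{32}\|v\|^2+\langle w,s\rangle\le\langle v,(Gd)_{D_1}\rangle\le\lambda\|v\|_1\le\tfrac12\|v\|^2.$$
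Thus $\langle w,s\rangle$ lies at least $\|v\|^2/4$ below its mean. By Chebyshev's inequality, this has probability at most $32\|w\|^2/\|v\|^4\le1/(8\|v\|^2)<1/2$.

*Step 2: transferring the inequality.* Put $g=f(\theta)-f(\theta')$, so that $\operatorname{Var}_\nu f=\frac12\mathbb Eg^2$. Reversing all signs preserves their conditional law and changes $g$ to $-g$. Hence $\mathbb E[g\mid\mathcal O]=0$, and (F1) gives
$$\mathbb E[g^2;\text{tame}]\le2\sum_i\mathbb E\operatorname{Var}(g\mid\mathcal O,s_{-i}).$$
The variables $(\mathcal O,s_{-i})$ determine $(\theta_{-i},\theta'_{-i})$, and conditioning on less can only increase the expected conditional variance. Therefore
$$\mathbb E\operatorname{Var}(g\mid\mathcal O,s_{-i})\le\mathbb E\operatorname{Var}(g\mid\theta_{-i},\theta'_{-i})=2\,\mathbb E_\nu\operatorname{Var}_\nu(f\mid\theta_{-i}).$$
Together with Step 1, this gives $\mathbb Eg^2\le4\mathcal E(f)+2\beta(\sup f-\inf f)^2$. ∎

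## 3. Proof of Theorem 1

Take $\sigma=1$ and $\lambda^2=6L$, so that $\delta_*=1/(192L)$. Let $\theta$ be the vector that generated the data, and let $\theta'$ be a fresh posterior draw. Given $(X,y)$, these are i.i.d. with law $\nu$. In particular, $(X,y,\theta')$ and $(X,y,\theta)$ have the same law.

By Lemma 8, it suffices to show that the pair is good with probability $1-Ce^{-L}$. In case (b), replace $K$ by $\max(K,L)$. Then (F2) and a union bound give $\delta_{2K}\le1/2$ except with probability $Ce^{-L}$.

When $\delta_{2K}\le1/2$, we have $\mathbb P(\|X^\top\xi\|_\infty>\lambda\mid X)\le2pe^{-\lambda^2/3}\le2e^{-L}$. So, except with probability $Ce^{-L}$, both $u=\theta$ and $u=\theta'$ satisfy
$$\|u\|_0\le K,\qquad\|X^\top(y-Xu)\|_\infty\le\lambda.$$
Then $|D|\le2K$ and $\|Gd\|_\infty\le\lambda$. This proves case (a).

On the same event, $\|d\|^2/2\le\langle d,Gd\rangle\le\lambda\sqrt{2K}\,\|d\|$, so
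$$\|\theta-\theta'\|^2\le192KL.\tag{3}$$

In case (b), a union bound over $D$ would require $n\gtrsim KL^3$. We avoid it as follows. Let $S,S'$ be the two supports. Then
$$\delta(D)\le\max\{\delta(S),\delta(S')\}+\|X_S^\top X_{S'\setminus S}\|_{\rm op}.$$
Each of $S$ and $S'$ is, on its own, independent of $X$. By (F2), the maximum is at most $C\sqrt{K/n}$ except with probability $Ce^{-L}$. The next lemma bounds the cross term. It gives $\delta(D)\le C\sqrt{K/n}\le\delta_*$, which completes the proof of Theorem 1.

**Lemma 9.** In case (b), $\|X_S^\top X_{S'\setminus S}\|_{\rm op}\le12\sqrt{K/n}$ with probability at least $1-Ce^{-L}$.

*Proof.* Let the columns of $U$ be an orthonormal basis of the range of $X_S$. Define
$$W=U^\top X_{S^c},\qquad\mathcal F=\sigma\big(\theta,\xi,X_S,(I-UU^\top)X_{S^c}\big).$$
Given $\mathcal F$, the entries of $W$ are i.i.d. $N(0,1/n)$. Work on the $\mathcal F$-measurable event
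$$|S|\le K,\qquad\|X_S\|_{\rm op}\le2,\qquad\|U^\top\xi\|\le3\sqrt K,$$
which has probability at least $1-Ce^{-L}$.

Let $\mathcal A=\{u:\|u\|_0\le K,\ \|u-\theta\|^2\le192KL\}$. By (3), $\theta'\in\mathcal A$ except with probability $Ce^{-L}$. Call $u$ *bad* if the columns of $W$ indexed by $\operatorname{supp}u\setminus S$ form a matrix of norm greater than $6\sqrt{K/n}$. Since $X_S^\top X_{S^c}=X_S^\top UW$, it suffices to prove
$$\mathbb E[\nu(\mathcal A\cap\text{bad})\mid\mathcal F]\le2e^{-K}.\tag{4}$$
We may assume $\Pi(\mathcal A)>0$.

Split $y-Xu$ along the range of $U$ and its orthogonal complement. Then $-\|y-Xu\|^2/2$ is an $\mathcal F$-measurable function of $u$ plus
$$H(u)=\langle b(u),Wu_{S^c}\rangle-\tfrac12\|Wu_{S^c}\|^2,\qquad b(u)=U^\top\xi+U^\top X_S(\theta-u)_S.$$
Hence there is an $\mathcal F$-measurable probability measure $\nu^\circ$ on $\mathcal A$ such that
$$\nu(\mathcal A\cap\text{bad})\le\nu(\text{bad}\mid\mathcal A)=\frac{\nu^\circ(e^H1_{\rm bad})}{\nu^\circ(e^H)}.$$

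Fix $u\in\mathcal A$. Then $\|b(u)\|^2\le CKL$, and $Wu_{S^c}\sim N(0,vI_{|S|})$ with $v\le192KL/n$. Taking the constant in (b) large gives $v\le1/2$ and $v\|b(u)\|^2\le K/2$. So, conditionally on $\mathcal F$,
$$\mathbb Ee^{2H(u)}\le e^{2v\|b(u)\|^2}\le e^K,\qquad \mathbb Ee^{-H(u)}=(1-v)^{-|S|/2}\exp\frac{v\|b(u)\|^2}{2(1-v)}\le e^K.$$
Also, $u$ is bad with probability at most $e^{-8K}$, by (F2).

By Cauchy–Schwarz, the numerator has mean at most $e^{K/2-4K}$. By Jensen's inequality, the denominator is at least $1/\nu^\circ(e^{-H})$. By Markov's inequality, this is at least $e^{-2K}$ except with probability $e^{-K}$. So the left side of (4) is at most $e^{-K}+e^{-3K/2}$. ∎

## 4. The sampler

Draw one vector $\zeta\sim N(0,I_n)$. For $t\ge0$, define
$$y_t=y+\sigma\sinh(t)\,\zeta,\qquad\sigma_t=\sigma\cosh t,\qquad\xi_t(\theta)=(y_t-X\theta)/\sigma_t.$$
For each $t$, the vector $y_t$ follows the regression model with noise level $\sigma_t$. Theorem 1 therefore applies at every point of this path.

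The parameters are $R\ge1$, $B\ge3$, $\kappa\in(0,1/2]$ and $m\in\mathbb N$. Choose times $t_1>\dots>t_T=0$ with $\cosh t_1=20BR/\kappa$ and gaps at most $\kappa/(24R^2)$. We can take
$$T\le CR^2\kappa^{-1}\log(BR/\kappa).\tag{5}$$
Put $\ell_0=1$, and $\ell_j=e^{-\|\xi_{t_j}\|^2/2}$ for $j\ge1$. Let $\nu_j\propto\ell_j\Pi$, so that $\nu_0=\Pi$ and $\nu_T=\nu$.

**Algorithm.** Draw $\theta^0\sim\Pi$. For $j=1,\dots,T$, obtain $\theta^j$ from $\theta^{j-1}$ by $m$ Gibbs updates for $\nu_j$. Output $\theta^T$.

For Section 5 we also record the annealed importance weight [17],
$$\omega=\prod_{j<T}\frac{\ell_{j+1}(\theta^j)}{\ell_j(\theta^j)}.$$
Put $Z=\Pi(\ell_T)$. Each kernel preserves its target, so induction on $j$ gives, for all data,
$$\mathbb E[\omega f(\theta^T)\mid X,y,\zeta]=Z\,\nu(f).\tag{6}$$

Let $\rho_j=d\nu_{j+1}/d\nu_j$ and $\gamma_j=(\nu_j+\nu_{j+1})(|\log\rho_j|>\kappa)$. Suppose $\nu_j$ satisfies $\mathrm{WP}(\beta_j)$, and put
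$$\Delta=\sum_{j<T}\big(\gamma_j+\sqrt{\beta_{j+1}}+e^{-m/4p}\big).$$

**Lemma 10.** Given $(X,y,\zeta)$, the law of each $\theta^j$ is within $2\Delta$ of $\nu_j$ in total variation. Moreover,
$$\mathbb E|\omega/Z-1|\le9\sqrt{T\kappa^2+T^2\Delta}.$$

*Proof.* We may assume $\Delta\le1/2$. Conditioning $\nu_j$ on $|\log\rho_j|\le\kappa$ changes it by at most $\gamma_j$. The conditioned law has a density $f\in[0,4]$ with respect to $\nu_{j+1}$.

The Gibbs kernel $P$ of $\nu_{j+1}$ is an average of orthogonal projections, so $I-P^2\succeq I-P$. Also $P^lf\in[0,4]$. Hence $V_l=\operatorname{Var}_{\nu_{j+1}}(P^lf)$ satisfies
$$V_l-V_{l+1}\ge\frac{\mathcal E(P^lf)}p\ge\frac{V_l-16\beta_{j+1}}{2p}.$$
Thus $V_m\le16(e^{-m/2p}+\beta_{j+1})$. The total variation error after $m$ updates is at most $\sqrt{V_m}/2$. Markov kernels contract total variation, so summing over stages proves the first claim.

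For the second, let $Y_j=\log\rho_j(\theta^j)$ if this lies in $[-\kappa,\kappa]$, and $Y_j=0$ otherwise. Put $Y=\sum_jY_j$, so that $|Y|\le T/2$. Let $E$ be the event that no term was truncated. Then $\mathbb P(E^c)\le3T\Delta$, and $\omega/Z=e^Y$ on $E$.

Since $x\ge e^x-1-x^2$ for $|x|\le1$,
$$\nu_j\big(\log\rho_j;\,|\log\rho_j|\le\kappa\big)\ge-\gamma_j-\kappa^2.$$
So $\mathbb EY_j\ge-\gamma_j-\kappa^2-2\Delta$. Using $\mathbb E\,\omega/Z=1$, we get
$$\mathbb E[e^Y-1-Y;E]\le\mathbb P(E^c)-\mathbb E[Y;E]\le T\kappa^2+8T^2\Delta.$$
The claim follows from $(1-e^x)_+^2\le2(e^x-1-x)$ and $\mathbb E|\omega/Z-1|=2\,\mathbb E(1-\omega/Z)_+$. ∎

**Lemma 11.** Let $A_0=\{\theta:\|X\theta\|\le2B\sigma\}$ and $\eta\in(0,1)$. Suppose that $m\ge2p\log(1/\eta)$ and that each of the following is at most $\eta$:

- $\mathbb P(\|\zeta\|>R)$ and $\mathbb P(\|y_{t_1}\|>2R\sigma_{t_1})$;
- $\mathbb E\,\nu_0(A_0^c)$ and $\mathbb E\,\nu_1(A_0^c)$;
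- $\mathbb E\,\nu_j(\|\xi_{t_j}\|>R)$ and $\mathbb E\beta_j$, for every $j\ge1$.

Then $\mathbb E\Delta\le CT\sqrt\eta/\kappa$.

*Proof.* It suffices to show $\mathbb E\gamma_j\le C\eta/\kappa$.

Suppose $\log(\ell_{j+1}/\ell_j)$ oscillates by at most $\kappa/2$ on a set $A_j$, and put $x=(\nu_j+\nu_{j+1})(A_j^c)$. We claim $\gamma_j\le8x/\kappa$. This is trivial if $x>\kappa/4$. Otherwise, the $\nu_j$-average of $\rho_j$ on $A_j$ is $\nu_{j+1}(A_j)/\nu_j(A_j)$, whose logarithm lies in $[-\kappa/2,\kappa/2]$. Then $|\log\rho_j|\le\kappa$ on $A_j$, so $\gamma_j\le x$.

It remains to find such sets when $\|\zeta\|\le R$ and $\|y_{t_1}\|\le2R\sigma_{t_1}$.

On $A_0$ we have $\|X\theta\|/\sigma_{t_1}\le g:=\kappa/(10R)$. So $\log\ell_1$ oscillates by at most $4Rg+g^2/2\le\kappa/2$.

For $j\ge1$, let $A_j=\{\min(\|\xi_{t_j}\|,\|\xi_{t_{j+1}}\|)\le R\}$. We have $\partial_t\xi_t=\zeta-\tanh(t)\,\xi_t$. On $A_j$, Grönwall's inequality gives $\|\xi_t\|\le2R$ throughout $[t_{j+1},t_j]$. Hence
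$$|\log(\ell_{j+1}/\ell_j)|\le6R^2(t_j-t_{j+1})\le\kappa/4.$$
In every case $\mathbb Ex\le2\eta$. ∎

**Proof of Theorem 2.** Take $R=\sqrt n+\sqrt{2L}$ and $m=\lceil2pL\rceil$. A draw from $\nu_j$ has the same joint law with $(X,y_{t_j})$ as the true $\theta$. For the true $\theta$, we have $\xi_{t_j}(\theta)\sim N(0,I_n)$, and $\theta\in A_0$ except with probability $Ce^{-L}$. Together with Theorem 1, this verifies Lemma 11 with $\eta=Ce^{-L}$.

With $\kappa=1/2$, Lemma 10 bounds the expected error by $CTe^{-L/2}$. This is at most $\varepsilon$ by (2) and (5). The number of updates is $Tm$. ∎

A finer schedule also gives accurate weights. By (5), we can arrange $T\kappa^2\le(\varepsilon/20)^2$ with $1/\kappa$ and $T$ polynomial in $n,L,\log B,1/\varepsilon$. For a large enough constant in (2), we then have $T^2\,\mathbb E\Delta\le(\varepsilon/20)^2$. Thus, in polynomial time,
$$\mathbb E\,\mathrm{TV}(\hat\nu,\nu)\le\varepsilon\qquad\text{and}\qquad\mathbb E|\omega/Z-1|\le\varepsilon.\tag{7}$$

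**Proof of Corollary 3.** Take $L=C\log(np/\varepsilon)$ and $K=6k+2L$, so that (1) holds by (F3). The hypothesis on $n$ implies (b). This is immediate if $n\le(p/\varepsilon)^2$. Otherwise it follows from $k\le\sqrt n$ and $L=O(\log n)$.

Let $C_0$ be a large constant. If $\sigma\ge(\varepsilon/np)^{C_0}$, apply Theorem 2 with $B=3+(\sqrt p+\sqrt{2L})/\sigma$.

For smaller $\sigma$, use $\ell_1$ minimization. If $\delta_{4K}\le1/4$, $\|\theta\|_0\le K$ and $\|\xi\|\le R$, it estimates $\theta$ within $C\sigma R<\varepsilon/(8p)$ [18]. With probability at least $1-\varepsilon/4$, every nonzero $|\theta_i|$ exceeds $\varepsilon/(4p)$. Thresholding therefore gives a set $\hat S$ with
$$\mathbb E\,\nu(\operatorname{supp}=\hat S)=\mathbb P(\operatorname{supp}\theta=\hat S)\ge1-\varepsilon.$$
Output a draw from $\nu$ conditioned on this support, which is an explicit Gaussian law. ∎

## 5. Proof of Theorem 4

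*Discretization.* With probability at least $1-\varepsilon$, both $|\log\tau|$ and $|\log\sigma^2|$ are at most $C\log(n/\varepsilon)$. Clip these logarithms to that range and round them to a grid of spacing $\varepsilon/(n+p)$.

Changing the log-scale of a Gaussian or pMOM law by $x$ moves it by $O(x)$ in total variation. So the joint law of $(X,\theta,y)$ moves by $O(\varepsilon)$. The expected distance between the two posteriors is at most twice that. It therefore suffices to treat the discretized model.

*Reduction to product priors.* Let $h=(\tau,\sigma^2,s)$, where $s\le k$ is the model size. There are polynomially many values of $h$, with prior weights $w_h$. Let $\Pi_h$ be the product prior with inclusion probability $s/p$ and the corresponding pMOM slab. Let $E_h=\{\|\theta\|_0=s\}$.

The prior given $h$ is $\Pi_h(\cdot\mid E_h)$. Since $s$ is a mode of $\mathrm{Bin}(p,s/p)$, we have $\Pi_h(E_h)\ge1/(p+1)$. So $c_h=w_h/\Pi_h(E_h)$ satisfies $\sum_hc_h\le p+1$. Each $\Pi_h$ satisfies (1) by (F3), and satisfies (2) with $B$ polynomial in $n,p,1/\varepsilon$.

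Write $z_h(y)$ and $\nu_h$ for the marginal density and the posterior in the product model $h$. The hierarchical model has marginal density
$$z(y)=\sum_hc_hz_h(y)\nu_h(E_h).$$

*Algorithm.* For each $h$, make $N=\lceil p^2/\varepsilon^2\rceil$ independent runs of the sampler, tuned to achieve (7) with accuracy $\varepsilon/p$. Let $\theta_{h,l}$ be the outputs. Let $\omega_{h,l}$ be the weights multiplied by $(2\pi\sigma^2)^{-n/2}$. Form the random measure
$$\Gamma=\sum_h\frac{c_h}N\sum_{l=1}^N\omega_{h,l}\,1_{E_h}(\theta_{h,l})\,\delta_{\theta_{h,l}},$$
with total mass $|\Gamma|$. Output a draw from $\Gamma/|\Gamma|$, or $0$ if $\Gamma=0$.

*Error.* By (6), for every $(X,y)$, the mean of $\Gamma/z(y)$ is exactly the hierarchical posterior. The total variation error is therefore at most $\mathbb E\big||\Gamma|/z(y)-1\big|$. Integrate against $z(y)\,dy$, average over $X$, and use the triangle inequality. The expected error is at most
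$$\sum_hc_h\,\mathbb E_h\left|\frac1N\sum_l\frac{\omega_{h,l}}{z_h(y)}1_{E_h}(\theta_{h,l})-\nu_h(E_h)\right|.$$
Here $\mathbb E_h$ draws the data from the product model $h$, so (7) applies to each term. The sum is at most $(p+1)(2\varepsilon/p+N^{-1/2})=O(\varepsilon)$. Rescaling $\varepsilon$ finishes the proof. ∎

## 6. Proof of Theorem 5

Put $a=4A+6$. Use the sampler with
$$\kappa=\tfrac12,\qquad B=p^{A+3},\qquad R^2=C(n+k\log p),\qquad m=\lceil2ap\log p\rceil.$$
We verify Lemma 11 with $\eta=Cp^{-a}$. Since $T\le p^{A+2}$ for large $p$, Lemma 10 then gives error at most $p^{-A}$. The design condition forces $n\ge k$, so $Tm=O(np\log^3p)$.

Fix a stage $j\ge1$ and rescale so that its noise level is 1. Write $\nu,y,\xi,\theta^*,\tau$ for the rescaled objects. Then $|\log\tau|\le C\log p$, and the hypothesis on $\theta^*/\tau$ is unchanged. Work on the event
$$\|X^\top\xi\|_\infty\le\lambda_0:=\sqrt{2(a+1)\log p},\qquad\|\xi\|\le R/2,$$
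which fails with probability at most $3p^{-a}$.

*Concentration.* We use a standard prior-mass argument (compare [19]). We have $\nu\propto e^\Lambda\Pi$, where
$$\Lambda(\theta)=\langle\xi,X(\theta-\theta^*)\rangle-\tfrac12\|X(\theta-\theta^*)\|^2,\qquad\mathbb Ee^{\Lambda(\theta)}=1.$$
Put $b=\min(\tau,1)/p^2$. If $\theta$ has the same support as $\theta^*$ and $\|\theta-\theta^*\|_\infty\le b$, then $\Lambda(\theta)\ge-1$. Also
$$\mu([t-b,t+b])\ge p^{-C}e^{-2^\alpha|t/\tau|^\alpha}.$$
Hence $\Pi(e^\Lambda)\ge p^{-C_1k}$. For any fixed set $F$, it follows that
$$\mathbb E\,\nu(F)\le3p^{-a}+p^{C_1k}\,\Pi(F).\tag{8}$$

Take $K=A(C_1+a)k$. Then $\Pi(\|\theta\|_0>K)\le(pq)^K\le p^{-(C_1+a)k}$. If $\|\theta\|_0\le K$, the bound $\delta_{2K}\le1/2$ gives
$$\Lambda(\theta)\le\lambda_0\sqrt{2K}\,\|\theta-\theta^*\|-\tfrac14\|\theta-\theta^*\|^2\le4K\lambda_0^2-\tfrac18\|\theta-\theta^*\|^2.$$
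So for a large constant $C_2$, the set
$$\Omega=\{\|\theta\|_0\le K,\ \|\theta-\theta^*\|^2\le C_2k\log p\}$$
has $\mathbb E\,\nu(\Omega^c)\le Cp^{-a}$. On $\Omega$ we have $\|y-X\theta\|\le R$.

In the original units, $\theta^*\in A_0$ and $\Pi(A_0^c)\le\Pi(\|\theta\|_\infty>2p^2\tau)\le Cpe^{-p^2}$. Together with (8), this verifies every hypothesis of Lemma 11 except the bound on $\mathbb E\beta_j$.

*Good pairs.* The variable $z_i=\theta_i+X_i^\top(y-X\theta)$ depends on $\theta$ only through $\theta_{-i}$. Given $\theta_{-i}$, the law of $\theta_i$ is proportional to
$$e^{-V(t)}\big(\delta_0(dt)+w|t|^{2r}dt\big),\qquad V(t)=|t/\tau|^\alpha+\tfrac12(t-z_i)^2,$$
where $p^{-C}\le w\le p^C$.

Let $\phi=\phi(z_i)$ minimize $V$. As the proximal map of a convex function, $\phi$ is nondecreasing and 1-Lipschitz, and $\phi(0)=0$. Moreover, $V(t)\ge V(\phi)+(t-\phi)^2/2$.

Suppose $|z_i|\le p^{A+3}$, as holds on $\Omega$. Then $V$ is $p^C$-Lipschitz on $[\phi-1,\phi+1]$, so the displayed measure has total mass at least $p^{-C}e^{-V(\phi)}$. Its mass on $\{|t-\phi|>\lambda\}$ is at most $p^Ce^{-V(\phi)-\lambda^2/4}$. Taking $\lambda^2=C\log p$, we get $|\theta_i-\phi(z_i)|\le\lambda$ for all $i$ on $\Omega$, apart from posterior mass $p^{-a}$.

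Take two such vectors $\theta,\theta'$, and suppose $d_i>2\lambda$. Then $\phi(z_i)-\phi(z_i')\ge2d_i-2\lambda>0$. Hence
$$2d_i-2(Gd)_i=z_i-z_i'\ge2d_i-2\lambda,$$
that is, $(Gd)_i\le\lambda$. The case $d_i<-2\lambda$ is symmetric. Since $\delta_{2K}\le1/(32\lambda^2)$ by hypothesis, the pair is good. Lemma 8 gives $\mathbb E\beta_j\le Cp^{-a}$. ∎

## 7. Proof of Theorem 6

Take $\sigma=1$ and use the notation of Section 3. Each bound below fails with probability at most $Ce^{-L}$. Fix a small constant $c_0$, to be chosen last. By (F2) and a union bound, if $n\ge CKL^3$ with $C$ large in terms of $c_0$, then
$$\max_{|D|\le2K}\|(G-\Sigma)_{DD}\|_{\rm op}\le c_0/L.\tag{9}$$

*The differences are bounded.* Let $\hat\theta$ be a posterior draw using only the first $\lfloor n/2\rfloor$ rows. The proof of (3) gives $\|\hat\theta-\theta\|^2\le CKL$. With the remaining $n_2$ rows $(X^{(2)},y^{(2)})$, form the usual debiased estimator
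$$\tilde\theta=\hat\theta+\frac n{n_2}\Sigma^{-1}X^{(2)\top}(y^{(2)}-X^{(2)}\hat\theta).$$
Given $(\theta,\hat\theta)$, each coordinate of $\tilde\theta-\theta$ is a sum of $n_2$ independent centered products of Gaussians. Each has sub-exponential norm $O(n^{-1/2})$. Bernstein's inequality gives $\|\tilde\theta-\theta\|_\infty\le C\sqrt L$. The pairs $(\tilde\theta,\theta')$ and $(\tilde\theta,\theta)$ have the same law, so $\|d\|_\infty\le C\sqrt L$.

*Strong correlations form small clusters.* Join $i\ne j$ when $|\Sigma_{ij}|>\gamma:=c_0/L^2$. This graph has degree at most $A/\gamma$, so it has at most $p(eA/\gamma)^b$ connected sets of size $b$. If $S\cup S'$ contains such a set, then $S$ or $S'$ contains at least half of it. The probability of this is at most
$$2p\,(2eA/\gamma)^b\,p^{-b/2A}.$$
This is below $e^{-L}$ for a constant $b$ independent of $c_0$ and all large $p$. So every component of $D$ has fewer than $b$ vertices.

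*Weak correlations have small norm.* Let $\Sigma'$ keep only the off-diagonal entries of $\Sigma$ of absolute value at most $\gamma$. For each $i$, the sum $\sum_{j\in S}|\Sigma'_{ij}|/\gamma$ has mean at most $Ap^{-1/A}/\gamma\le1$. By (F3), these sums are all at most $6L$, and the same holds for $S'$. Hence $\|\Sigma'_{DD}\|_{\rm op}\le12c_0/L$.

*Swapping clusters.* Condition on $\bar\theta$ and on the restriction of $d$ to each component of $D$, up to sign. Let these restrictions be the columns of $M$, so that $\|M\|_{\rm op}^2\le CbL$. As in Lemma 8, the component signs have law $\propto e^{-\|XMs\|^2}$.

The matrix $M^\top(\Sigma-\Sigma')M$ is diagonal. So this law is $\propto e^{-s^\top Qs}$, with
$$Q=M^\top(G-\Sigma+\Sigma')M.$$
By (9), $\|Q\|_{\rm op}\le13Cbc_0$, which is at most $1/8$ for small $c_0$.

Let $\mathcal B$ be the family of connected sets of size at most $b$, so that $|\mathcal B|\le p\,\mathrm{polylog}\,p$. Step 2 of Lemma 8, with components in place of coordinates, gives
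$$\operatorname{Var}_\nu f\le2\sum_{F\in\mathcal B}\mathbb E_\nu\operatorname{Var}_\nu(f\mid\theta_{-F})+\beta(\sup f-\inf f)^2,\qquad\mathbb E\beta\le Ce^{-L}.$$
Let each update resample a uniformly chosen block in $\mathcal B$. Section 4 then applies, with $|\mathcal B|$ in place of $p$ in the mixing rate and $\sqrt A\,B$ in place of $B$. ∎

## 8. Proof of Theorem 7

Put $a^2=L/20$ and $b^2=L/4$. Let $\theta_1=\pm a$ with equal probability. For $i\ge2$, let $\theta_i=b$ with probability $k/(p-1)$, and $\theta_i=0$ otherwise. Condition (1) follows from (F3). Take $f=\operatorname{sign}\theta_1$.

The minimum mean squared error for a uniform sign in Gaussian noise, at signal-to-noise ratio $x$, is
$$\psi(x)=e^{-x/2}\,\mathbb E\operatorname{sech}(\sqrt x\,g),\qquad g\sim N(0,1).$$
Thus $e^{x/2}\psi(x)$ is decreasing, and Jensen's inequality gives $\psi(x)\ge e^{-x}$.

Put $x=a^2\|X_1\|^2$. Then $\mathbb E\,\mathcal E(f)=\mathbb E\psi(x)$. Except with probability $2e^{-cn}$, we have $x\in[L/40,L/10]$. This proves the second claim.

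For the first claim, we show that the other coordinates act as extra noise. Condition on their number $s$ of nonzero entries. This can only reduce the expected posterior variance, and $s\in[k/2,2k]$ with probability $1-o(1)$. Put $v=sb^2/n$ and $w=X_{-1}\theta_{-1}+\xi$.

Compare the law of $(X_{-1},w)$ with the law under which $w\sim N(0,(1+v)I)$ is independent of $X_{-1}$. Let $J$ be the overlap of two independent uniform $s$-subsets of $\{2,\dots,p\}$. A Gaussian integral in each row, as in [20], gives
$$1+\chi^2=\mathbb E\Big(1-\frac{b^2J}{n(1+v)}\Big)^{-n}\le\mathbb Ee^{b^2J}\le\exp\frac{s^2e^{b^2}}{p-1}=1+O(p^{-1/4}).$$
The first inequality uses $b^2J\le nv$. The second is Hoeffding's comparison of the hypergeometric and binomial laws.

The two laws are therefore within $O(p^{-1/8})$ in total variation. So are the two Bayes risks for estimating $f$. Since $v\ge v_0:=kL/(8n)$,
$$\mathbb E\operatorname{Var}_\nu f\ge(1-o(1))\Big(\mathbb E\psi\big(x/(1+v_0)\big)-O(p^{-1/8})\Big).$$
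As $v_0\le1/8$, for $x\ge L/40$ we have
$$\psi\big(x/(1+v_0)\big)\ge\psi(x)\exp\frac{xv_0}{2(1+v_0)}\ge\psi(x)\,e^{ckL^2/n}.$$
The errors $p^{-1/8}$ and $e^{-cn}$ are both $o(p^{-1/10})$, and the first claim follows. ∎

## References

1. X. Cao, K. Khare, M. Ghosh. High-dimensional posterior consistency for hierarchical non-local priors in regression. arXiv:1709.06607.
2. V. Johnson, D. Rossell. Bayesian model selection in high-dimensional settings. *JASA*, 2012.
3. Y. Yang, M. Wainwright, M. Jordan. On the computational complexity of high-dimensional Bayesian variable selection. *Ann. Statist.*, 2016.
4. Q. Zhou, J. Yang, D. Vats, G. Roberts, J. Rosenthal. Dimension-free mixing for high-dimensional Bayesian variable selection. *JRSS B*, 2022.
5. Y. Atchadé. Approximate spectral gaps for Markov chains mixing times in high dimensions. arXiv:1903.11745.
6. Q. Jiang. From estimation to sampling for Bayesian linear regression with spike-and-slab prior. arXiv:2307.05558.
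7. A. Montanari, Y. Wu. Provably efficient posterior sampling for sparse linear regression via measure decomposition. Preprint, 2024.
8. S. Kumar, P. Sarkar, K. Tian, Y. Zhu. Spike-and-slab posterior sampling in high dimensions. *COLT*, 2025. arXiv:2503.02798.
9. S. Kumar, P. Sarkar, K. Tian, Y. Zhu. High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression. arXiv:2609.08873.
10. J. Lebowitz. GHS and other inequalities. *Comm. Math. Phys.*, 1974. J. Percus. Correlation inequalities for Ising spin lattices. *Comm. Math. Phys.*, 1975.
11. V. Paliy, Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777.
12. A. Bandeira, A. El Alaoui, A. Rödder. Mixing of Glauber dynamics on high overlap Gibbs measures. arXiv:2607.06813.
13. A. Galanis, D. Štefankovič. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
14. B. Huang, S. Mohanty, A. Rajaraman, D. Wu. Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses. *STOC*, 2025.
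15. R. Eldan, F. Koehler, O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. *Probab. Theory Related Fields*, 2022. arXiv:2007.08200.
16. K. Davidson, S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, 2001.
17. R. Neal. Annealed importance sampling. *Statist. Comput.*, 2001.
18. E. Candès, J. Romberg, T. Tao. Stable signal recovery from incomplete and inaccurate measurements. *Comm. Pure Appl. Math.*, 2006.
19. I. Castillo, J. Schmidt-Hieber, A. van der Vaart. Bayesian linear regression with sparse priors. *Ann. Statist.*, 2015.
20. G. Reeves, J. Xu, I. Zadik. The all-or-nothing phenomenon in sparse linear regression. *COLT*, 2019.
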